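\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Counting Proof of the Solubility of Additive Forms of Twice Odd Degree over Ramified Quadratic Extensions of $\mathbb{Q}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Duncan and Leep on additive forms of degree $d=2m$, with $m\ge3$ odd. The least number of variables that forces a nontrivial zero is $\frac32d$ over $\mathbb{Q}_2(\sqrt{\pm2})$ and $\mathbb{Q}_2(\sqrt{\pm10})$, and is $d+1$ over $\mathbb{Q}_2(\sqrt{-1})$ and $\mathbb{Q}_2(\sqrt{-5})$. We count the valuations taken by a form that has no nontrivial zero. A single reduction step serves for all six fields.
\end{abstract}

\section{Introduction}

An \textit{additive form} of degree $d$ over a $p$-adic field $K$ is a polynomial
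\begin{equation}\label{form}
a_1x_1^d+a_2x_2^d+\cdots+a_sx_s^d,\qquad a_i\in K.
\end{equation}
Write $\Gamma^*(d,K)$ for the least $s$ such that all these forms have a nontrivial zero in $K^s$. The additive case of Artin's conjecture is the assertion that $\Gamma^*(d,K)\le d^2+1$. Davenport and Lewis \cite{DL} proved it for $K=\mathbb{Q}_p$ by their method of contraction.

Over the six ramified quadratic extensions of $\mathbb{Q}_2$, far fewer variables may suffice. Knapp \cite{Knapp} proved that $\Gamma^*(6,K)\le9$ for all six, with equality for four. Duncan and Leep \cite{sextic} confirmed his conjecture that the value is $7$ for the other two. They then obtained the following general result \cite{main}.

\begin{theorem}[Duncan and Leep]\label{theo}
Let $m\ge3$ be odd and let $d=2m$.
\begin{itemize}
\item For $K=\mathbb{Q}_2(\sqrt{\pm2})$ or $\mathbb{Q}_2(\sqrt{\pm10})$, we have $\Gamma^*(d,K)=\frac32d$.
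\item For $K=\mathbb{Q}_2(\sqrt{-1})$ or $\mathbb{Q}_2(\sqrt{-5})$, we have $\Gamma^*(d,K)=d+1$.
\end{itemize}
\end{theorem}

The only earlier proof known to us is the one in \cite{main}. It normalizes the form and then, in a sequence of twenty-two lemmas, classifies the possible patterns of coefficients, with a separate case analysis and induction for each part of the theorem. Later work on these degrees treats $\mathbb{Q}_2(\sqrt5)$ \cite{unram} and gives the bound $\frac14d^2+3d+1$ for all totally ramified extensions of $\mathbb{Q}_2$ \cite{Duncan}.

Here the normalization and both classifications are replaced by a count. Given a form with no nontrivial zero, consider the $sN$ numbers $a_i\pi^{dj}$ with $0\le j<N$, where $\pi$ is a uniformizer. Their subsums, weighted by squares of units, have at most $dN+4$ different valuations. We remove the numbers from the bottom up and count the valuations that disappear. In the second part of the theorem at least one valuation disappears for each number. In the first part at least two disappear for every three numbers, and equality cannot persist.

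The local tools are those of the earlier papers. Contraction comes from \cite{DL}, the contractions of pairs come from \cite{Knapp} and \cite{main}, and the few small configurations that we exclude have counterparts in \cite{main}. The parity argument in the case of equality and the examples for the lower bounds are also from \cite{main}. Our contribution is the count, in Lemmas \ref{step}--\ref{upper}. Everything we use is proved below, except for the usual Hensel's Lemma.

\section{Preliminaries}

We call the fields in the two parts of Theorem \ref{theo} the \textit{first} and \textit{second family}. Let $\mathcal{O}$ be the ring of integers of $K$, let $\pi$ be a uniformizer, and let $v$ be the valuation with $v(\pi)=1$ and $v(0)=\infty$. The residue field is $\mathbb{F}_2$, and $v(2)=2$. We need one property of each family.
\begin{itemize}
\item In the first family we take $\pi=\sqrt{\pm2}$ or $\sqrt{\pm10}$, so that $\pi^2\equiv2\pmod4$.
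\item In the second family the unit $\iota=\sqrt{-1}$ or $\sqrt{-5}$ satisfies $\iota^2\equiv-1\pmod4$.
\end{itemize}
Put
$$\theta=(1+\pi)^2,\qquad \rho=(1+\pi)\pi^2,$$
and note that $v(\theta-1)=2$. A \textit{unit square} is the square of a unit.

\begin{lemma}\label{squares}
Every element of $1+\pi^5\mathcal{O}$ is a unit square. Every unit square is a $d$th power, and is congruent to $1$ or $\theta$ modulo $4$.
\end{lemma}
\begin{proof}
By Hensel's Lemma, $g\in\mathcal{O}[X]$ has a root in $\mathcal{O}$ if $v(g(1))>2v(g'(1))$. Apply this to $X^2-u$ for $u\in1+\pi^5\mathcal{O}$, and to $X^m-u$ for any unit $u$. For the last assertion, a unit is congruent to $1$ or $1+\pi$ modulo $2$, and this determines its square modulo $4$.
\end{proof}

The \textit{level} of $a\in K$ is $v(a)$. Nonzero elements $a,b$ are \textit{alike}, or in the same \textit{class}, if $a/b\in1+2\mathcal{O}$. We then write $a\sim b$. The level of $a$ splits into two classes, those of $a$ and $(1+\pi)a$. Two elements $a,b$ of level $h$ form a \textit{like pair} if $v(a-b)\ge h+2$ and an \textit{unlike pair} if $v(a-b)=h+1$. Multiplication by a unit square preserves each class.

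A \textit{list} $T=(b_1,\ldots,b_n)$ is a finite sequence of nonzero elements of $K$, with repetitions allowed. A \textit{value} of $T$ is a sum
$$\sum_{i\in S}u_i^2b_i,\qquad \emptyset\ne S\subseteq\{1,\ldots,n\},\quad u_i\in\mathcal{O}^\times.$$
This value \textit{uses} the entries indexed by $S$. Two values are \textit{disjoint} if their index sets are disjoint. The list is \textit{anisotropic} if no value is zero, and in that case we put
$$V(T)=\{v(x): x\text{ is a value of }T\}.$$
To \textit{contract} a pair of entries is to replace it by one of its values. If $T'$ arises from an anisotropic list $T$ by contractions and deletions, then each value of $T'$ is a value of $T$. Hence $T'$ is anisotropic and $V(T')\subseteq V(T)$.

The first three parts of the next lemma are the contractions of \cite[Lemma 2]{main}.

\begin{lemma}\label{pairs}
The following hold for entries of level $h$.
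\begin{enumerate}
\item An unlike pair has a value in each class of level $h+1$.
\item A like pair has a value of level $h+2$ and a value of level at least $h+3$.
\item Any three entries in one class include a pair $a,b$ with a value alike to $2a$. In the second family this pair also has a value of level at least $h+4$.
\item A list contained in one class has no value of level $h+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The values $a+b$ and $a+\theta b$ are congruent to $a-b$ modulo $\pi^{h+2}$, and their difference has level exactly $h+2$. This gives (1) and (2).

The group $(1+2\mathcal{O})/(1+4\mathcal{O})$ has order four, and $\{1,\theta\}$ is a subgroup of index two. So among three entries in one class there are two, $a$ and $b$, with $wb\equiv a\pmod{4a}$ for some $w\in\{1,\theta\}$. Then $a+wb\sim2a$, and in the second family $a+\iota^2wb\equiv0\pmod{4a}$. This gives (3).

For (4), a sum of elements alike to $a$ is congruent to $0$ or $a$ modulo $2a$.
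\end{proof}

\section{General Lemmas}

In this section $T$ is an anisotropic list. For the two lemmas, compare \cite[Lemmas 3 and 5]{main} and \cite[Lemmas 10, 14 and 17]{main}, respectively.

\begin{lemma}\label{hensel}
Let $x$ be a value of $T$ that uses an entry of level $h$.
\begin{enumerate}
\item We have $v(x)\le h+4$.
\item If $v(x)\ge h+2$, then no value disjoint from $x$ is alike to $x$.
\item If $v(x)=h+4$, then no value disjoint from $x$ has level $h+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u^2a$ be a term of $x$ with $v(a)=h$. If $v(x)\ge h+5$, then $u^2-x/a$ is a unit square by Lemma \ref{squares}. Putting it in place of $u^2$ gives the value zero. This proves (1). If a value $y$ violated (2) or (3), then $x+y$ or $x+\theta y$ would have level at least $h+5$, contrary to (1). For (2) this uses Lemma \ref{pairs}(2).
\end{proof}

\begin{lemma}\label{small}~
\begin{enumerate}
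\item No class contains five entries of $T$.
\item If $T$ has a like pair in level $0$, then all its entries of level $1$ are alike.
\item If $T$ has an unlike pair $a,b$ in level $0$ and an entry $c$ in level $1$, then every value of level $2$ uses at least one of $a,b,c$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part a failure would contradict Lemma \ref{hensel}(2).

(1) Five entries alike to $a$ give two disjoint values alike to $2a$, by two applications of Lemma \ref{pairs}(3).

(2) The like pair has a value of level $2$, and an unlike pair in level $1$ would have a value alike to it.

(3) The pair $a,b$ has a value of level $1$ that forms an unlike pair with $c$. So there is a value using exactly $a,b,c$ in each class of level $2$.
\end{proof}

\section{A Lemma Regarding the Lowest Level}

Let $T$ be a nonempty anisotropic list with lowest level $h$. A \textit{step} contracts some disjoint pairs of level $h$ to entries of higher level and deletes the other entries of level $h$. It leaves the rest of $T$ unchanged. By Lemma \ref{hensel}(1), the new entries have level at most $h+4$. If $T'$ is the resulting list, we say that the levels in $V(T)\setminus V(T')$ are \textit{lost}, and we put
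$$\alpha=|T|-|T'|\ge1,\qquad \beta=|V(T)|-|V(T')|.$$
Level $h$ is always lost. We call the step \textit{exceptional} if
\begin{itemize}
\item level $h$ consists of three entries alike to some $a$, and all three are deleted;
\item level $h+1$ has at most one entry; and
\item level $h+2$ has at least one entry, and all its entries are alike to $\rho a$.
\end{itemize}

\begin{lemma}\label{step}
Every nonempty anisotropic list admits a step with $\alpha\le4$ such that
\begin{itemize}
\item in the first family, $3\beta\ge2\alpha$, with equality only if the step is exceptional;
\item in the second family, $\beta\ge\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Scale the list so that $h=0$. Let $p\ge q$ be the numbers of entries in the two classes of level $0$. By Lemma \ref{small}(1), $p\le4$. Note that $\beta\ge\alpha$ is enough for either family.

\medskip
\noindent\textit{Case 1: $p+q\le2$.} Delete the single entry, or contract the two entries to their sum. Then $\alpha=1\le\beta$.

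\medskip
In the remaining cases $p\ge2$. Fix a like pair in the class with $p$ entries, and let $x$ be a value of this pair of level $2$. By Lemma \ref{small}(2), all entries of level $1$ are alike.

\medskip
\noindent\textit{Case 2: $p+q\ge3$ and level $2$ has no entry.} Using Lemma \ref{pairs}(2), contract as many disjoint like pairs of level $0$ as possible to level at least $3$. Delete the rest of level $0$. Then
$$\alpha=\lceil p/2\rceil+\lceil q/2\rceil\le4.$$
The entries of $T'$ below level $3$ lie in a single class of level $1$, so $2\notin V(T')$ by Lemma \ref{pairs}(4). Thus levels $0$ and $2$ are lost, which settles the case $\alpha\le2$.

If $\alpha\ge3$, then $p\ge3$ and $q\ge1$, so level $0$ contains an unlike pair disjoint from $x$. This pair has a value of level $1$, but level $1$ has no entry by Lemma \ref{small}(3). Hence level $1$ is lost as well, and $\beta\ge3$.

It remains to consider $\alpha=4$, which forces $p,q\ge3$. In the first family, $3\beta\ge9>2\alpha$. In the second family, Lemma \ref{pairs}(3) would give a value of level at least $4$ from each class of level $0$. This is impossible by Lemma \ref{hensel}(1) and (3).

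\medskip
\noindent\textit{Case 3: $p+q\ge3$ and level $2$ has an entry $c$.} Delete all of level $0$, so that $\alpha=p+q$. A like pair of level $0$ disjoint from $x$ would have a value $x'$ of level $2$. By Lemma \ref{hensel}(2), no two of $x,x',c$ could be alike, yet level $2$ has only two classes. So there is no such pair, and $(p,q)$ is $(2,1)$, $(3,1)$ or $(3,0)$. Besides level $0$, the following levels are lost.

\smallskip
\textit{Level $3$.} By Lemma \ref{hensel}(2), all entries of level $2$ lie in the class that does not contain $x$. In particular, $x$ and $c$ combine to give a value in each class of level $3$. By Lemma \ref{hensel}(2) again, no value of level $3$ is disjoint from these. So level $3$ has no entry, and level $1$ has no like pair and hence at most one entry. A value of $T'$ that uses such an entry has level $1$. No other value of $T'$ has level $3$, by Lemma \ref{pairs}(4) applied to level $2$.

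\smallskip
\textit{Level $1$, if $q=1$.} An unlike pair in level $0$ has a value of level $1$. But level $1$ has no entry, by Lemma \ref{small}(3) applied to the value $c$.

\smallskip
\textit{Level $4$, if $p=3$ and $K$ is in the second family.} By Lemmas \ref{pairs}(3) and \ref{hensel}(1), some pair in level $0$ has a value of level $4$. By Lemma \ref{hensel}(3), $T'$ has no value of that level.

\smallskip
Thus $\beta\ge\alpha$, except possibly when $p=3$ and $K$ is in the first family. Suppose this is so. If $q=1$, then $3\beta\ge9>2\alpha$. If $q=0$, then $3\beta\ge6=2\alpha$, and we check that the step is exceptional. We have seen that level $1$ has at most one entry. Let $a$ be an entry of level $0$. By Lemma \ref{pairs}(3), some pair in level $0$ has a value alike to $2a\sim\pi^2a$. By Lemma \ref{hensel}(2), all entries of level $2$ lie in the other class, which is that of $\rho a$.
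\end{proof}

\section{Lemmas Regarding the Number of Variables}

Suppose that (\ref{form}) has no nontrivial zero. Then all $a_i$ are nonzero, and after scaling the variables we may assume that $0\le v(a_i)\le d-1$. For $N\ge1$, let $T_N$ be the list of the $sN$ numbers
$$a_i\pi^{dj}\qquad(1\le i\le s,\ 0\le j<N).$$

\begin{lemma}\label{unroll}
The list $T_N$ is anisotropic, and $|V(T_N)|\le dN+4$.
\end{lemma}
\begin{proof}
Write a value of $T_N$ as $\sum_i a_ic_i$, where $c_i$ is a sum of terms $u_{ij}^2\pi^{dj}$ with distinct $j$. At least one of these sums is nonempty. A nonempty sum equals its lowest term times an element of $1+\pi^d\mathcal{O}$. Since $d\ge6$, it is a nonzero $d$th power by Lemma \ref{squares}. So the value is taken by (\ref{form}) at a nonzero vector, and is therefore nonzero.

The entries of $T_N$ have levels between $0$ and $dN-1$. By Lemma \ref{hensel}(1), $V(T_N)\subseteq\{0,1,\ldots,dN+3\}$.
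\end{proof}

\begin{lemma}\label{upper}
If (\ref{form}) has no nontrivial zero, then $s<\frac32d$ in the first family, and $s\le d$ in the second.
\end{lemma}
\begin{proof}
Starting from $T_N$, apply Lemma \ref{step} until the list is empty. Summing over the steps gives
$$\sum\alpha=sN,\qquad \sum\beta=|V(T_N)|\le dN+4.$$
In the second family it follows that $sN\le dN+4$. Taking $N=5$ gives $s\le d$.

In the first family, suppose that $s\ge\frac32d$. Then $\sum(3\beta-2\alpha)\le12$, so all but at most $12$ steps are exceptional. There are at least $sN/4$ steps. For large $N$ there is therefore a run of $m+1$ consecutive exceptional steps.

Let the first step of the run delete an entry $a$ of level $h\ge0$. By the definition of an exceptional step, the steps of the run take place in levels $h,h+2,\ldots,h+d$, and delete entries alike to $a,\rho a,\ldots,\rho^ma$ in turn. Let $b$ be an entry deleted by the last of them. Since $m$ is odd,
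$$\pi^{-d}b\sim(1+\pi)^ma\sim(1+\pi)a.$$
Steps before the run created no entries above level $h+3$, and the run creates none at all. So $b$ is an original entry of $T_N$. Since $v(b)\ge d$, so is $\pi^{-d}b$. The latter has level $h$, so it was still present when the run began. But then $\pi^{-d}b\sim a$, a contradiction.
\end{proof}

Lemma \ref{upper} gives the upper bounds in Theorem \ref{theo}. For the lower bounds we use the examples of \cite{main}, up to scaling of the variables.

In the second family, take $\sum_{i=0}^{d-1}\pi^ix_i^d$. Its nonzero terms have distinct levels, so it has no nontrivial zero. Hence $\Gamma^*(d,K)\ge d+1$.

In the first family, take
$$f=\pi y^d+\sum_{j=0}^{m-1}\rho^jB_j,$$
where $B_j=x_{j1}^d+x_{j2}^d+x_{j3}^d$ for $j\le m-2$, and $B_{m-1}=z^d$. This form has $3m-1$ variables. Suppose that it has a nontrivial zero, scaled so that all coordinates lie in $\mathcal{O}$ and at least one is a unit. Coordinates that are not units contribute multiples of $\pi^d$, and each $B_j$ is congruent modulo $2$ to its number of unit coordinates.

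The congruence $B_0+\pi y^d\equiv0\pmod2$ shows that $y$ is not a unit. Let $j$ be the least index such that $B_j$ has a unit coordinate. If $j=m-1$, then $v(f)=d-2$, which is impossible. Thus $2j+4\le d$, and dividing by $\rho^j$ gives
$$B_j+\rho B_{j+1}\equiv0\pmod4.$$
In particular $B_j\equiv0\pmod2$, so $B_j$ has exactly two unit coordinates. Modulo $4$ we have $\theta\equiv3+2\pi$ and $\rho\equiv2+2\pi$. By Lemma \ref{squares},
$$B_j\equiv2\text{ or }2\pi,\qquad \rho B_{j+1}\equiv0\text{ or }2+2\pi\pmod4.$$
None of the four possible sums is zero modulo $4$. So $f$ has no nontrivial zero, and $\Gamma^*(d,K)\ge3m=\frac32d$. This completes the proof of Theorem \ref{theo}.

\end{document}
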